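\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newcommand{\bk}{\mathbf k}
\newcommand{\bK}{\mathbf K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dv}{div}

\title[Globally $F$-regular orbifolds]{Tame globally $F$-regular orbifolds are Campana rationally connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

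\begin{document}

\begin{abstract}
We show that a globally $F$-regular Campana orbifold with tame quotient singularities is Campana rationally connected, through divisible curves in its log smooth locus. If it has no orbifold pluridifferential forms, which is a necessary condition, then every smooth projective curve, including $\PP^1$, is the source of a relatively $r$-free Campana curve for every $r$. There is no restriction on the dimension or on the size of the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Our ground field $\bk$ is algebraically closed of characteristic $p>0$. A Campana orbifold $(X,D_\epsilon)$ is a projective klt pair with $D_\epsilon=\sum_i(1-\frac1{m_i})D_i$ for positive integers $m_i$. We study the following class.

\begin{defi}
A Campana orbifold is \emph{tame} if, \'etale locally, $X$ is the quotient of a smooth variety by a finite group of order prime to $p$ and $D_\epsilon$ is the branch divisor. These charts define a smooth proper Deligne--Mumford stack $\cX$ with coarse space $X$.
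\end{defi}

Log smooth orbifolds with $p\nmid m_i$ are tame, and so are varieties with tame quotient singularities.

In characteristic $0$, Lehmann and Tanimoto \cite[Theorems 1.3 and 4.1]{LT} proved that for a weak Fano orbifold there is \emph{some} curve $C$ which is the source of a divisible, relatively $r$-free Campana curve for every $r$. They reduced the existence of such curves in genus $0$ to a conjecture of Keel and M\textsuperscript{c}Kernan. That conjecture has since been proved by Xu \cite{Xu}, and Chen and Tseng \cite{CT} have proved that complex weak Fano orbifolds are Campana rationally connected. These arguments use resolution of singularities, generic smoothness and the minimal model program.

In characteristic $p$ the counterpart of a weak Fano orbifold is a globally $F$-regular one \cite{SS}, and much less is known. After work on threefolds \cite{GLP}, Jovinelly, Lehmann and Riedl \cite{JLR26} showed that globally $F$-regular varieties are rationally chain connected. They call such a variety \emph{superior} if its smooth locus has no nonzero section of $\Omega^{\otimes j}$ for $j\geq1$. They find very free curves of higher genus in the smooth locus of a superior variety, and they expect very free rational curves to exist.

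We carry the theorem of \cite{LT} over to characteristic $p$, with $C$ arbitrary.

\begin{theo}\label{theo:main}
Let $(X,D_\epsilon)$ be a tame globally $F$-regular orbifold. The following are equivalent:
\begin{enumerate}
\item $H^0(\cX,\Omega_\cX^{\otimes j})=0$ for all $j\geq1$;
\item there is a relatively very free Campana curve of some genus;
\item for every smooth projective curve $C$ and every $r\geq0$ there is a relatively $r$-free Campana curve $C\to X$ all of whose contacts with $D_i$ have order exactly $m_i$.
\end{enumerate}
\end{theo}

Campana rational connectedness holds without condition (1). Composing with Frobenius makes all contact orders large, so in characteristic $p$ it is important to ask for divisibility.

\begin{theo}\label{theo:rc}
Every tame globally $F$-regular orbifold has a family of divisible Campana rational curves, contained in its log smooth locus, which passes through two general points.
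\end{theo}

The Seifert bundle construction of \cite{LT} reduces both theorems to a statement about a variety, which is usually singular even when $(X,D_\epsilon)$ is log smooth. That statement confirms the expectation of \cite{JLR26} for tame quotient singularities.

\begin{theo}\label{theo:variety}
Let $X$ be a superior projective globally $F$-regular variety. Suppose that there is a finite purely inseparable surjection $X\to X_0$, possibly the identity, such that $X_0$ has tame quotient singularities. Then $X^{\mathrm{sm}}$ contains a very free rational curve.
\end{theo}

\begin{rema}
We do not prove Theorem~\ref{theo:variety} for arbitrary singularities. Thus the singularities in our theorems are more restricted than those allowed in characteristic $0$ by \cite{LT,CT}. The hypothesis on $X_0$ enters only in Lemma~\ref{lemm:W} and Proposition~\ref{prop:horizontal}.
\end{rema}

The proof works with \emph{admissible} rational curves. These may meet the singular locus, but each of their germs is a limit of discs in the smooth locus. In Section~\ref{sec:adm} a Frobenius splitting bounds the dimension of their families, and this lets us glue them although they need not be free. In Sections~\ref{sec:aux} and~\ref{sec:smooth} we show that they are confined neither to a fibration nor to an inseparable cover, and that a large comb of them deforms into the smooth locus. Section~\ref{sec:free} passes to very free curves by an asymptotic Grauert--M\"ulich argument; compare \cite{LR} in characteristic $0$.

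Several tools are borrowed. The finite dimensional model for deformations of an arc is Drinfeld's \cite{Dr}, and the count of jets in Proposition~\ref{prop:comb} follows \cite{DL}. Lemmas~\ref{lemm:graft} and~\ref{lemm:anypoint} adapt the method of J.~Xu and Z.~Xu \cite{XX} from very free curves to obstructed ones. The relation between $F$-splitting and expected dimension appears for del Pezzo surfaces in \cite{BLRT}, and foliations attached to rational curves in characteristic $p$ appear in \cite{Shen}.

\section{Background}

\subsection{Campana curves}
Put $D=\sum D_i$. A \emph{Campana curve} is a map $s$ from a smooth projective curve $C$ to the log smooth locus of $(X,D)$, not contained in $D$, whose nonzero contact orders with $D_i$ are at least $m_i$. It is \emph{divisible} if they are multiples of $m_i$. When discussing freeness we assume that $s$ meets $D$ only at smooth points of $D$, with orders prime to $p$. The log normal sheaf $N_{\widetilde s}$ of the graph is then the subsheaf of $s^*T_X$ generated by $s^*T_X(-\log D)$ and $ds(T_C)$. As in \cite{LT}, $s$ is \emph{relatively $r$-free} if $\mu^{\min}(N_{\widetilde s})\geq2g(C)+r$, and \emph{relatively very free} if this holds with $r=1$. If all orders equal $m_i$, then $N_{\widetilde s}=s^*T_\cX$.

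\subsection{Globally $F$-regular varieties}
A pair $(X,\Delta)$ is \emph{globally $F$-regular} if for each effective divisor $\Gamma$ some map $\cO_X\to\mathrm{Fr}^e_*\cO_X(\lceil(p^e-1)\Delta\rceil+\Gamma)$ splits.

\begin{theo}[{\cite[Theorems 1.2 and 1.3]{JLR26}}]\label{theo:JLR}
A projective globally $F$-regular variety has a finite purely inseparable cover which is globally $F$-regular and superior. If $X$ is superior, then it has no nontrivial normal finite purely inseparable cover $Y$ with $K_{Y/X}\sim0$, no quotient of $T_X$ of positive rank has numerically trivial determinant, and $X^{\mathrm{sm}}$ contains a very free curve of some genus.
\end{theo}

A very free curve can be deformed to avoid a given set of codimension two and to send two given points to general points \cite[Proposition 2.7]{JLR25}.

\begin{lemm}\label{lemm:slope}
Let $X$ be superior, and let $\beta$ be the class of a covering family of complete curves in $X^{\mathrm{sm}}$ which meet every prime divisor. Then $\mu:=\mu^{\max}_\beta(\Omega_X)<0$. If a line bundle $L$ on $X^{\mathrm{sm}}$ maps nontrivially to $\mathrm{Fr}^{e*}\Omega^s\otimes\bigotimes_i\mathrm{Sym}^{j_i}\Omega$, then $L\cdot\beta\leq p^es\mu$.
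\end{lemm}

\begin{proof}
The last Harder--Narasimhan quotient $Q$ of $T_X$ has slope at least $0$, and its kernel is a $p$-closed foliation \cite[Theorem 1.7, Corollary 3.5]{JLR26}. Hence $c_1(Q)$ is $\mathbb Q$-effective \cite[Lemmas 2.7 and 3.1]{JLR26}. It is not numerically trivial, so $c_1(Q)\cdot\beta>0$. Semistable sheaves on $X$ are strongly semistable \cite[Corollary 3.4]{JLR26}. Their tensor products are semistable by the theorem of \cite{RR}, in the form for nef curve classes used in \cite[Section 3.2]{JLR26}. This gives the second assertion.
\end{proof}

\subsection{Generic points, germs and combs}
We write $\bK$ for an algebraically closed extension of $\bk$ of infinite transcendence degree, which we enlarge when convenient. \emph{Conjugates} are taken under its automorphisms. A $\bK$-point of a variety is \emph{generic} if it lies over the generic point. A curve or an arc over $\bK$ is \emph{moving} if it is dominant as a morphism of schemes. We use that a divisorial valuation restricts to a trivial or divisorial valuation on a subfield, and that it becomes a divisor after finitely many blow-ups of its centre \cite[Lemma 2.45]{KM}. This applies to the valuation $\ord_P$ at a point $P$ of a moving curve.

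Put $\cO=\bK[[\pi]]$. A \emph{punctured germ} in $V$ is a morphism $\phi$ from the punctured spectrum of $\bK[[t,\pi]]$ to $V$. Its \emph{boundary} is $\phi|_{\pi=0}\in V(\bK((t)))$.

For $0\neq\tau\in\pi\cO$ and distinct $t_j\in\bK$, the blow-up $\cC$ of $\PP^1_\cO$ along the ideals $(t-t_j,\tau)$ is a \emph{comb surface}. Its special fibre consists of a handle and of teeth with coordinates $\tau/(t-t_j)$. A \emph{smoothing} of maps on the handle and the teeth is an extension $f$ to such a $\cC$, which we identify with its generic fibre. Suppose that the handle and the section $\infty$ map to a point $x$, that the teeth map by $A_j$, and that $u$ is regular at $x$. Partial fractions give
\begin{equation}\label{eq:ML}
u\circ f=u(x)+\sum_j\sum_{m\geq1}c_{jm}\Big(\frac{\tau}{t-t_j}\Big)^m,\qquad c_{jm}\in\cO .
\end{equation}
The $j$th inner sum is the polar part in the residue disc of $t_j$, and the $c_{jm}$ reduce to the Taylor coefficients of $u\circ A_j$ at $0$.

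\section{Admissible curves}\label{sec:adm}

Let $X$ be a projective globally $F$-regular variety of dimension $n\geq1$, with smooth locus $U$. Take a very ample $H$ with $H^n\geq2$ and general sections $y=(y_0,\dots,y_n)$ and $z$. Then $\rho=[y]\colon X\to\PP^n$ is finite and separable, and $X$ is birational to a hypersurface $\Theta(y,z)=0$ with $\Theta$ monic in $z$. Let $\hat X$ be the normalization of its affine cone, and let $\hat U\subset\hat X$ be the $\mathbb G_m$-torsor over $U$. The generator of $K_{\PP^n}(n+1)$ pulls back to a section $\omega$ of $K_X+(n+1)H$ whose divisor $R$ is the ramification divisor. By the theory of the different,
\[
R\leq\dv\Theta_z,\qquad \Theta_z\cdot\cO(\hat X)\subset\bk[y,z]/(\Theta),\qquad\{\Theta_z\neq0\}\subset\hat U .
\]

Choose a power $q$ of $p$ and a section $s$ of $(1-q)K_X$ which has Frobenius trace $\Tr(s)=1$ and vanishes on $\dv\Theta_z$. Then $G=s\,\omega^{q-1}$ is a function of degree $(q-1)(n+1)$ on $\hat X$, and $\dv G\geq(q-1)R+\dv\Theta_z$. Put $X^\circ=\{G\neq0\}\subset X$.

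Let $\nu\colon Y\to X$ be dominant and generically finite, with $Y$ normal and projective. The operator $\kappa(\eta)=\Tr(G\eta)$ acts on rational sections of $K_Y+(n+1)\nu^*H$. It commutes with $\Tr_\nu$, and on $X$ it fixes $\omega$.

\begin{lemm}\label{lemm:trace}
There is such a section $\eta$, regular over $X^\circ$, with $\Tr_\nu\eta=\omega$. In particular $\kappa^j\eta\neq0$ for all $j$.
\end{lemm}

\begin{proof}
The image of $\Tr_\nu\colon\nu_*\omega_Y\to\omega_X$ is nonzero and stable under the Frobenius trace. On the smooth affine variety $X^\circ$ it is therefore everything.
\end{proof}

\subsection{Smoothable arcs}
We only consider arcs $\hat\gamma\in\hat X(\bK[[t]])$ with $\Theta_z(\hat\gamma)\neq0$. They may pass through the vertex.

\begin{defi}
The arc $\hat\gamma$ is \emph{smoothable with index $r$} if it is the boundary of a punctured germ $\phi$ in $\hat U$ such that the Weierstrass polynomial of $\phi^*R$ has degree $r$. An arc of $X$ is \emph{good} if some Frobenius pullback of it has a smoothable lift to $\hat X$.
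\end{defi}

Restricting divisibility relations from $\bK[[t,\pi]]$ to $\pi=0$ shows that a smoothable arc satisfies
\begin{equation}\label{eq:num}
0\leq r\leq\ord\Theta_z(\hat\gamma),\qquad \ord G(\hat\gamma)\geq(q-1)r+\ord\Theta_z(\hat\gamma).
\end{equation}

Consider the affine space of triples $(h,y,z)$ of polynomials with $h$ monic of degree $e$, $\deg y_i<4e$ and $\deg z<3e$. Let $Z_e$ be the locally closed subset on which $\Theta_z(y,z)/h$ is a polynomial prime to $h$ and $h^4\mid\Theta(y,z)$. Over an $h$-adically complete ring, Hensel's lemma gives for each $y'\equiv y\bmod h^4$ a unique $z'\equiv z\bmod h^3$ with $\Theta(y',z')=0$. So a point of $Z_e$ yields arcs of $\hat X$ at the roots of $h$, well defined modulo $h^2$. Call the point \emph{clean} if these arcs lie in $\hat U$. The clean points form an open set, on which the total degree $r$ of the pullback of $R$ is locally constant. Let $Z_{e,r}$ be the closure in $Z_e$ of the clean points of degree $r$.

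\begin{lemm}\label{lemm:model}
\begin{enumerate}
\item $Z_{e,r}$ has pure dimension $4(n+1)e-r$, hence codimension $4e+r$ in the affine space.
\item A point of $Z_e$ lies in $Z_{e,r}$ if and only if its arcs are smoothable with indices adding up to $r$.
\end{enumerate}
In particular, smoothability of an arc with $\ord\Theta_z=e$ depends only on the arc modulo $t^{4e}$. Also, if all arcs on the generic fibre of $\phi\in\hat X(\bK[[t,\pi]])$ are smoothable, then so is the arc $\phi|_{\pi=0}$.
\end{lemm}

\begin{proof}
(1) At a clean point, consider deformations of $y$ in degree $<4e$ together with lifts to $\hat U$ near the roots of $h$. The cokernel of $dy$ along the arcs has length $r$ and is killed by $h$, so the polynomials of degree $<4e$ surject onto it. This deformation problem is thus smooth of dimension $4(n+1)e-r$. It embeds in the completion of $Z_e$, because the lifts are unique. By Hensel's lemma and normality it contains every deformation in $Z_e$ over a regular base.

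(2) By the Chinese remainder theorem we may assume $h=t^e$. A smoothing defines an $\cO$-point of $Z_e$ with clean generic point, where $h$ is the Weierstrass polynomial of $\Theta_z(\phi)$. Conversely, given such an $\cO$-point, lift $y$ compatibly with the given arc and apply Hensel's lemma.
\end{proof}

\subsection{Dimension and gluing}
A \emph{quasi-map} $\hat f$ of degree $N$ is a solution of $\Theta=0$ in binary forms of degree $N$ with $\Theta_z(\hat f)\neq0$. It consists of a map $f\colon\PP^1\to X$ together with base points. Suppose that integers $r_P$ are attached to the points of $\PP^1$, and set
\[
a(\hat f)=(n+1)N-\sum_Pr_P .
\]
We call $\hat f$ \emph{admissible} if its arc at each $P$ is smoothable with index $r_P$, and \emph{numerically admissible} if only \eqref{eq:num} holds at each $P$. A moving curve in $U$ is admissible with $a=-K_X\cdot f$. If all arcs of a moving curve are good, then a Frobenius pullback of it underlies an admissible quasi-map.

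\begin{prop}\label{prop:dim}
Let $\hat x\in\hat U(\bK)$ lie over a generic point of $X$. The numerically admissible quasi-maps with given $N$ and $a$ and with $\hat f(0)=\hat x$ form a set of dimension at most $a$.
\end{prop}

\begin{proof}
View $\hat f$ as a tuple of polynomials in $t$. Put $w=\prod_{P\neq\infty}(1-t/P)^{r_P}$ and $g=G(\hat f)/w^{q-1}$. By \eqref{eq:num},
\[
G(\hat f)=gw^{q-1},\qquad w\mid\Theta_z(\hat f)\mid g,\qquad\deg g\leq(q-1)a .
\]
These relations persist on the closure of the set of triples $(\hat f,w,g)$, since the constant terms are fixed and nonzero. Let $M$ be a component of this closure. Rescaling $t$ shows that $M$ contains the constant triple.

Define $\kappa_g$ by $\kappa_g(Q)\,dt=\Tr(gQ\,dt)$. It preserves the polynomials of degree $<a$. It lowers the degree of any other polynomial, and it lowers pole orders at the roots of $g$. So if $\kappa_g$ is nilpotent on the polynomials of degree $<a$, then it is locally nilpotent on $\bK[t,1/g]$. At the constant triple it is nilpotent.

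The transpose of $\kappa_g$ is a $q$-linear map given by an $a\times a$ matrix $\mathsf A$ of regular functions on $M$. We recall the standard purity of its stable rank. Over an irreducible affine base, the scheme $\{v=\mathsf Av^{(q)}\}$ is affine and \'etale. Orderings of its largest fibres form an affine scheme, finite and surjective over the locus of maximal stable rank. That locus is therefore affine, and its complement has pure codimension one. Applying this at most $a$ times, we find a subvariety of $M$ of codimension at most $a$ on which $\kappa_g$ is nilpotent.

Suppose $\dim M>a$. This subvariety then contains a triple with $\hat f$ nonconstant. Write $\hat f=b\cdot f$, with $b$ a polynomial and $f$ free of base points. Since $\kappa_{gu^{q-1}}(uQ)=u\,\kappa_g(Q)$, and $b$ and $w$ are units of $\bK[t,1/g]$, the operator $\kappa_{G(f)}$ is locally nilpotent on this ring. If $f$ is constant, then $b$ has a root $t_1$, and no power of the operator kills $1/(t-t_1)$. So $f$ is nonconstant.

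Local nilpotence on $\bK[t,1/G(f)]$ amounts to nilpotence in degrees $<(n+1)\deg f$, which is a closed condition on $f$. As $f(0)$ is generic, the closure of $[f]$ over $\bk$ is a covering family. Cut it down to a subfamily $S$ of dimension $n-1$ with $\PP^1\times S\to X$ dominant, and apply Lemma~\ref{lemm:trace} to a projective model. On the generic fibre, $\eta=Q\,dt\wedge\xi$ with $Q\in\bk(S)[t,1/G(f)]$ and $\xi$ a top form on $S$. Taking the trace in $t$ first gives $\kappa^j\eta=0$ for large $j$, a contradiction.
\end{proof}

\begin{coro}\label{coro:glue}
\begin{enumerate}
\item The admissible quasi-maps with given $N$ and $a$ and with $\hat f(0)=\hat x$ form a set of pure dimension $a$.
\item Suppose given admissible quasi-maps on the handle and teeth of a comb which agree at the nodes. Assume that the nodes and $\infty$ are not base points and map to generic points. Then there is an admissible smoothing with the same value at $\infty$, and its invariant $a$ is the sum of those of the components.
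\end{enumerate}
\end{coro}

\begin{proof}
Take the comb surface with $\tau=\pi$ and the line bundle $\mathcal L$ with the given degrees, of sum $N$. The tuples $y\in H^0(\mathcal L)^{n+1}$ with the given value at $\infty$ form an affine space of relative dimension $(n+1)N$ over $\cO$. For each zero $P$ of $\Theta_z$, of order $e_P$, adjoin the $4e_P$ coefficients of a pair $(h_P,z_P)$ and require $(h_P,y\bmod h_P^4,z_P)\in Z_{e_P,r_P}$. By Lemma~\ref{lemm:model}, the resulting complete local ring $\Lambda$ has dimension at least $a+1$.

Over $\Lambda$ the coordinate $z$ extends uniquely, by Hensel's lemma at the points $P$ and by \'etaleness elsewhere. The pairs $(h_P,z_P)$ are determined by $y$, so $\Lambda$ effectively parametrizes admissible quasi-maps. Apply Proposition~\ref{prop:dim} to the handle and then to each tooth. This gives $\dim\Lambda/\pi\leq a$, so $\pi$ is not nilpotent in $\Lambda$, and (2) follows. The same count without teeth gives (1).
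\end{proof}

\section{Regular curves}

In this section $V$ is a smooth quasi-projective variety of dimension $d>0$ over a perfect field. A \emph{marked curve} is a moving rational curve $f$ with finitely many points $P_i$, at which $f$ meets a prime divisor $E_i$ in its generic point with multiplicity $c_i$. Its deformations are required to have contact at least $c_i$ with $E_i$ at a point near $P_i$.

Let $\Gamma$ be an effective divisor on $\PP^1$ disjoint from the marks. The deformations fixing $f|_\Gamma$ have dimension at least
\[
\chi(f^*T_V(-\Gamma))-\sum_i(c_i-1),
\]
and the same estimate holds relative to a base \cite[II.1.7]{Ko}. We call $f$ \emph{regular along $\Gamma$} if equality holds. The deformation space is then a local complete intersection which deforms flatly with the problem. Regularity is an open condition and passes to smaller $\Gamma$. By Proposition~\ref{prop:dim}, an unmarked curve in $U$ is regular along $[P]$ whenever $f(P)$ is generic.

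We call $f$ \emph{connecting} if it is regular along $[\infty]$, the pair $(f(0),f(\infty))$ is generic in $V\times V$, and the tangent vectors at $\infty$ of the conjugates of $f$ with the same value at $\infty$ span the tangent space.

\begin{lemm}\label{lemm:flat}
Let $f$ be connecting and $\ell\geq1$. Some comb with constant handle, whose teeth are reparametrized conjugates of $f$, has a smoothing which is constant on $\ell[\infty]$ and regular along $\ell[\infty]$.
\end{lemm}

\begin{proof}
Choose $d$ conjugates whose tangent vectors at $x=f(\infty)$ form a basis, and use each of them for $\ell$ teeth. Let $v_j$ be the tangent vector of the $j$th tooth. The space of smoothings fixing $x$, with $\tau=\pi$, is flat over $\cO$.

Take \'etale coordinates $u$ at $x$. For $1\leq m<\ell$, the coefficient of $t^{-m}$ in \eqref{eq:ML} is $\pi$ times a function $b_m$ on this space, and $b_m$ reduces to $\sum_jt_j^{m-1}v_j$. Rescaling the teeth multiplies the $v_j$ by arbitrary nonzero scalars. By the Vandermonde determinant, the equations $b_m=0$ are $d(\ell-1)$ independent linear conditions on these scalars, and they have a solution with no zero entry. So they cut the special fibre in the expected codimension. Their zero scheme therefore dominates $\operatorname{Spec}\cO$, and its generic fibre has the expected dimension.
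\end{proof}

Let $\phi$ be a punctured germ in $V$, and let $\overline V$ be a projective closure of $V$. Blow up $\PP^1_\cO$ repeatedly over the origin to get a regular surface $\cC$ on which $\phi$ extends to $\overline V$ and $\phi^*\Omega_{\overline V}/\text{torsion}$ is locally free, with dual $\mathcal T$. We also allow $\cC$ to be a comb surface with one tooth on which $\phi$ extends to $V$. Write the special fibre as $C_0\cup J$ with $J$ exceptional, and let $\mathcal I\subset\cO_J$ be the ideal of $C_0\cap J$.

Let $Z$ be an effective Cartier divisor which meets the special fibre exactly along $J$. We ask that its ideal kill the torsion of $\phi^*\Omega_{\overline V}$, that it be contained in the product of the ideals of $J$ and $\phi^{-1}(\overline V\setminus V)$, and that
\begin{equation}\label{eq:H1}
H^1(J,\mathcal T(-Z)\otimes\mathcal I)=0 .
\end{equation}
These conditions hold after adding to $Z$ a large multiple of a relatively anti-ample exceptional divisor.

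\begin{lemm}\label{lemm:graft}
Put $\Gamma=Z\cap C_0$ and $\ell=\deg\Gamma+\operatorname{length}(C_0\cap J)$.
\begin{enumerate}
\item Every arc of $\overline V$ congruent to $\phi|_{\pi=0}$ modulo $t^\ell$ is the boundary of a punctured germ in $V$.
\item Suppose that a marked curve is congruent to $\phi|_{\pi=0}$ modulo $t^\ell$ and is regular along $\Gamma$. Then it is the reduction of a marked curve $f$ in $V$, defined over a finite extension of $\bK((\pi))$, which agrees with $\phi$ on $Z$ and is regular along the generic fibre of $Z$. If $\phi$ is the germ of a smoothing with this curve as handle, one may take $f$ to be that smoothing.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\mathcal W\to\cC$ be the affine blow-up of $\cC\times\overline V$ obtained by dividing the ideal of the graph of $\phi|_Z$ by the equation of $Z$. Its sections are the maps which agree with $\phi$ on $Z$, and such maps send the punctured germ into $V$. As in \cite[Lemma 3.3]{XX}, the conormal sheaf of the section $\phi$ is a quotient of $\mathcal T^\vee(Z)$, hence equal to it. So $\mathcal W$ is smooth along this section, with normal bundle $\mathcal T(-Z)$.

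The congruence lets us glue $\phi$ over $J$ to the given arc or curve over $C_0$. In (1), the obstructions to deforming this section vanish by \eqref{eq:H1}. In (2), \eqref{eq:H1} shows that the space of sections over $C_0\cup J$ is smooth of the expected relative dimension over the space of sections over $C_0$. So it has the expected dimension, and the assertion follows.
\end{proof}

\begin{lemm}\label{lemm:anypoint}
Let $f$ be connecting, with marks $(E_i,c_i)$, and let $V^\circ$ be an open set containing the images of its unmarked points. For every $z\in V(\bK)$ there is a marked curve $T$ with $T(0)=z$ which is regular along $[0]$. Each of its marks lies on some $E_i$ with multiplicity divisible by $c_i$, and its unmarked points other than $0$ map to $V^\circ$.
\end{lemm}

\begin{proof}
Choose a point $x$ and an arc $\gamma$ through $z$ such that $(\gamma,x)$ is generic in $V\times V$. After replacing $\bK((t))$ by a finite extension, there is a conjugate $g\colon\PP^1_{\bK((t))}\to V$ of $f$ with $g(0)=\gamma$ and $g(\infty)=x$. The pole orders in $t$ of the Taylor coefficients of $g$ at $0$ and $\infty$ grow at most linearly. So for $m\gg0$ the formula
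\[
\phi(t,\pi)=g(t^m/\pi)
\]
defines a punctured germ with $\phi(t,0)=x$ and $\phi(0,\pi)=z$. It leaves $V^\circ$ only along $t=0$ and along the curves coming from the marks of $g$.

Include high multiples of these curves in $Z$. Apply Lemma~\ref{lemm:graft}(2) to the curve of Lemma~\ref{lemm:flat}, with $0$ and $\infty$ exchanged. The resulting curve $T$ has the same contacts as $\phi$ near the origin, and it is regular when long jets at $0$ and at these contact points are fixed. Allowing those jets to vary, subject to $T(0)=z$ and the contact conditions, adds at most the expected number of parameters.
\end{proof}

\section{Construction of an auxiliary variety}\label{sec:aux}

We return to the setting of Section~\ref{sec:adm}. For generic $x$, let $F(x)$ be the closure of the union of the admissible curves that pass through $x$ at a point other than a base point. Gluing such curves at $x$ by Corollary~\ref{coro:glue} shows that $F(x)$ is irreducible and is swept out by a single family. Let $d$ be its dimension.

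If $x'$ is generic in $F(x)$, then $x'$ is generic in $X$. Gluing at $x'$ gives $F(x')\subset F(x)$, hence equality. The Hilbert point of $F(x)$ is defined over the perfect closure of $\bk(x)$, so a Frobenius power of it defines a dominant map
\[
b\colon X\dashrightarrow B
\]
to a projective variety of dimension $n-d$. This map contracts every moving admissible curve. Put $k_0=\bk(B)^{\mathrm{perf}}$, and let $F\subset X_{k_0}$ be the reduced closure of the generic fibre, which is geometrically integral. Moving admissible curves are moving curves on $F$. Define
\[
L=\{u\in\bk(X)^{\mathrm{perf}}:u\circ f\in\bK(t)\text{ for all moving admissible }f\}.
\]
For the rest of this section we assume $d>0$.

\begin{lemm}\label{lemm:span}
The field $L$ is finite over $k_0(F)$. On the normalization $Y$ of $F$ in $L$, the tangent vectors of the lifts of admissible curves span the tangent space at a generic point.
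\end{lemm}

\begin{proof}
Take an admissible $f$ which sweeps out $F(x)$, with $f(0)=x$. It defines a divisorial valuation $v$ centred at the smooth point $x$ of $F(x)$, so $v\leq c\cdot\ord_x$ for some $c$ by Izumi's theorem \cite{Rees}. If $L$ were infinite, there would be $u\in k_0(F)$ with $du\neq0$ and with $u\circ f$ a $p^i$th power, where $p^i>c$. The function $u-u(x)$ contradicts the inequality.

The span $\cF$ of the tangent vectors is invariant under conjugation, so it is defined over $L^{\mathrm{perf}}$. Formula \eqref{eq:ML} holds for $u\in L$, as comb surfaces are normal. It shows that the tangent vector at $\infty$ of a smoothing is $\tau(\sum v_j+o(1))$, where the $v_j$ are those of the teeth. Hence the tangent vectors are Zariski dense in $\cF$.

Suppose that $\cF$ has codimension $c>0$. We will find $u\in L$ with $du\neq0$ and $du|_\cF=0$. Then every $u\circ f$ is a $p$th power, so $u^{1/p}\in L$, which is absurd. Choose coordinates $u_1,\dots,u_d$ in which $\cF$ is defined by forms $du_i+\sum_{j>c}w_{ij}\,du_j$ for $i\leq c$.

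First suppose that some $w_{ij}\notin L$. Let $q'>1$ be the least power of $p$ such that all $a_{ij}=w_{ij}^{q'}$ lie in $L$. Along a curve we have $(u_i')^{q'}+\sum_j a_{ij}(u_j')^{q'}=0$. Differentiating gives $\sum_{j>c}da_{ij}(v)\,du_j(v)^{q'}=0$ for all $v\in\cF$. Comparing monomials in the coordinates $du_j$ of $\cF$, we get $da_{ij}|_\cF=0$. Some $da_{ij}$ is nonzero by the minimality of $q'$.

Now suppose that $\cF$ is defined over $L$, and let $\alpha$ be a form vanishing on it. Take a smoothing $f$ with two teeth. By \eqref{eq:ML}, the sum of the residues of $f^*\alpha=0$ in the disc of $t_1$ is
\[
\pm\tau^2(t_1-t_2)^{-2}\big(d\alpha(v_1,v_2)+o(1)\big).
\]
Thus $\cF$ is involutive. For any admissible curve, choose a vector field $\partial_t+\xi$ tangent to its graph, with $\xi$ a section of $\cF$. Its $p$th power is tangent to the graph and kills $t$, so it vanishes along the graph. The $p$-curvature $\mathrm{Fr}^*\cF\to T_Y/\cF$ therefore kills every tangent vector. So $\cF$ is $p$-closed, and Jacobson's correspondence provides $u$.
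\end{proof}

\begin{prop}\label{prop:comb}
Fix a dense open $Y^\circ\subset Y$, a moving admissible quasi-map $A$, and $m\gg0$. There exist:
\begin{itemize}
\item an admissible smoothing $\hat f$ of a comb, one of whose teeth specializes to $A$ up to reparametrization, and whose teeth have degrees bounded independently of $m$;
\item a finite set $\mathcal S\subset\PP^1$ containing the zeros of $G(\hat f)$ and $f^{-1}(Y\setminus Y^\circ)$;
\item a normal projective birational model $Y'\to Y$ whose smooth locus contains $f$.
\end{itemize}
At each $P\in\mathcal S$, either $f$ meets a divisor $E_P\subset Y'$ in its generic point with multiplicity $c_P>0$, or $P$ is a base point with $f(P)\in Y^\circ$ lying over $X^\circ$, in which case we put $c_P=0$. Moreover:
\begin{enumerate}
\item marking the points with $c_P>0$ makes $f$ connecting;
\item $a(\hat f)=-K_{Y'}\cdot f-\sum_{P\in\mathcal S}(c_P-1)$;
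\item at each $P\in\mathcal S$, the jet of $f$ modulo $(t-P)^m$ has transcendence degree $md-c_P$ over $k_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a finite separable $\rho_Y\colon Y\to\PP^d$ defined by a multiple of $H$; if $Y=X$ take $\rho_Y=\rho$. Shrink $Y^\circ$ so that it lies over $X^\circ$, is \'etale over $\PP^d$, and is the preimage of the complement of a hypersurface.

Fix a generic point $x$. Choose generic members of finitely many nonconstant families as in Corollary~\ref{coro:glue}(1): one specializing to $A$, one sweeping out $F(x)$, and $d$ more whose tangent vectors on $Y$ form a basis. (If $A$ is constant it plays no role and is omitted.) Take a large number of copies of each, depending on $m$, and rescale them by independent transcendentals. Attach these teeth $A_j$ to the constant handle at points $t_j\in\bk$, and let $\hat f$ be an admissible smoothing.

Let $\mathcal S$ consist of the base points and of $f^{-1}(Y\setminus Y^\circ)$. Obtain $Y'$ by extracting the valuations at the latter points, without changing $Y^\circ$.

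Deform the marked curve $f$, keeping $f(\infty)$ fixed, and move the base points with $c_P=0$ freely. This yields numerically admissible quasi-maps with the same $a$. By Proposition~\ref{prop:dim}, the right side of (2) is at most $a(\hat f)$, and equality forces $f$ to be regular along $[\infty]$.

We prove the reverse inequality one tooth at a time. Let $\mathcal S_j$ be the part of $\mathcal S$ in the residue disc of $t_j$, and let $s_j$ be its cardinality. Let $r'_P$ be the order of the Jacobian of $Y'\to\PP^d$ along $f$ at $P$. Choose a hyperplane at infinity over $k_0$ which avoids $\rho_Yf(\mathcal S)$, and let $e_j$ be the degree of its pullback in this disc. Both $s_j$ and $e_j$ are bounded independently of $m$. Write $\rho_Yf=\psi_-+\psi_+$, where $\psi_-$ is the polar part in the disc. It depends on $(d+1)e_j$ parameters.

Let $\mathsf E$ be the field generated over $k_0$ by these parameters, by the points of $\mathcal S_j$, and by the jets of $\rho_Yf$ modulo $(t-P)^{2m}$ at these points. The jet of $f$ modulo $(t-P)^m$ depends on at most $md-\min(c_P,m)$ parameters. Once it is fixed, the longer jet of $\rho_Yf$ varies in an affine space of dimension at most $md-\min(r'_P,m)$, namely a translate of the image of $d\rho_Y$ modulo $(t-P)^m$. With $\ell=2ms_j$ we get
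\begin{equation}\label{eq:upper}
\trdeg\mathsf E\leq(d+1)e_j+d\ell-\sum_{P\in\mathcal S_j}\big(\min(r'_P,m)+\min(c_P,m)-1\big).
\end{equation}

For a lower bound, $\trdeg\mathsf E$ is at least the transcendence degree of the residue field of the valued field $\mathsf E(\tau)$. The field $\mathsf E$ contains the $\ell$ coefficients, in powers of $t-t_j$, of the remainder of $\psi_+$ modulo $\prod_{\mathcal S_j}(t-P)^{2m}$. By \eqref{eq:ML}, the constant coefficient reduces to $\rho_Y(x)$. The others, divided by $\tau$, reduce to
\[
\pm\sum_{i\neq j}A_i'(0)\,(t_j-t_i)^{-k-1},\qquad1\leq k<\ell .
\]
By the Vandermonde determinant, these $d(\ell-1)$ quantities are algebraically independent over the field of $x$ and $A_j$. The rescaled $\psi_-$ determines $\rho_YA_j$, and the base points of $A_j$ are reductions of numbers $\tau/(P-t_j)$ with $P\in\mathcal S_j$. Hence
\[
\trdeg\mathsf E\geq d+a(A_j)+d(\ell-1).
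\]

Compare this with \eqref{eq:upper}. Since $m>(d+1)e_j+s_j$, the minima equal $r'_P$ and $c_P$. Summing over $j$ proves (2). All the estimates are then equalities, which gives (3). The other conditions in (1) follow from the choice of teeth and \eqref{eq:ML}.
\end{proof}

\begin{lemm}\label{lemm:persist}
Let $P\in\mathcal S$ have $c_P>0$. If an arc $\gamma'$ of $X$ induces on $\bk(X)$ a positive integer multiple of $c_P\ord_{E_P}$, then $\gamma'$ is good.
\end{lemm}

\begin{proof}
Write $c=c_P$, and let $\gamma$ and $\hat\gamma$ be the arcs of $f$ and $\hat f$ at $P$. We may assume $m\geq4\ord\Theta_z(\hat\gamma)$. By Lemma~\ref{lemm:model}, $\hat\gamma$ has a smoothing $\phi$ over a finitely generated field $k_2$. Choose \'etale coordinates $u_1,\dots,u_d$ at the generic point of $E_P=\{u_1=0\}$. The model $Y'$ and these coordinates descend to a finite extension $k_1\subset k_0$ of $\bk(B)$, which we may take inside $k_2$. Write
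\[
u_1(\gamma)=t^c\sum_j\alpha_{1j}t^j,\qquad u_i(\gamma)=\sum_j\alpha_{ij}t^j\quad(i>1).
\]
By Proposition~\ref{prop:comb}(3), the $\alpha_{ij}$ that appear modulo $t^m$ are algebraically independent over $k_1$.

After a Frobenius pullback, $\gamma'$ lifts to the model over $k_1$ with multiplicity $kc$ for some $k$. Define a homomorphism $\theta$ to $\bK[[t]]$ as follows. On $k_1$ it is $\gamma'^*$. It sends $t$ to $\lambda t^k$, and it sends the above $\alpha_{ij}$ with $j>0$ to constants; these constants and $\lambda$ are new independent transcendentals. Finally, choose the power series $\theta(\alpha_{i0})$ so that $\theta(u_i(\gamma))\equiv u_i(\gamma')\bmod t^{km}$.

Modulo $t$ this is an embedding of the coefficient field, and we extend that embedding compatibly with $\gamma'(0)$. Then $\theta$ extends to $k_2$ with values in some $\bK[[t^{1/p^i}]]$, by Hensel's lemma for separable extensions and by taking roots for inseparable ones. By \'etaleness $\theta(\gamma)\equiv\gamma'\bmod t^{km}$. Now $\theta(\phi)$ smooths $\theta(\hat\gamma)$, and Lemma~\ref{lemm:model} shows that $\gamma'$ is good.
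\end{proof}

\section{Existence of rational curves in the smooth locus}\label{sec:smooth}

From now on $X$ is as in Theorem~\ref{theo:variety}. Let $\cX_0\to X_0$ be the smooth tame stack which is an isomorphism over $X_0^{\mathrm{sm}}$, and let $W$ be the frame bundle of its tangent bundle. Then $W$ is a smooth quasi-projective variety, birational over $X_0$ to $X_0\times\PP^{n^2}$. Subsets of codimension two in $X_0$ have preimages of codimension two in $W$.

\begin{lemm}\label{lemm:W}
A moving arc of $X$ is good if its image in $X_0$ comes from an arc of $\cX_0$, or from the boundary of a punctured germ in $W$.
\end{lemm}

\begin{proof}
An arc of $\cX_0$ lifts to $W$. In \'etale coordinates, translate it by $\pi v$ for a generic vector $v$. The resulting punctured germ avoids the preimage of the image of $X\setminus U$, which has codimension at least two. Its Frobenius pullback in both variables lifts to $\hat U$. This proves the first case.

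In the second case, a Frobenius pullback of the germ lifts to $\hat X(\bK[[t,\pi]])$. By the first case, all arcs on its generic fibre are smoothable after a further pullback. We conclude by Lemma~\ref{lemm:model}.
\end{proof}

\begin{prop}\label{prop:horizontal}
We have $d=n$.
\end{prop}

\begin{proof}
Suppose $\dim B>0$. It is enough to find a moving rational curve, not contracted by $b$, all of whose arcs are good.

\emph{Step 1: a horizontal rational curve.} Let $x$ be generic. By Theorem~\ref{theo:JLR} there is a one-parameter family of maps $C\to U$ which lie over $X_0^{\mathrm{sm}}$, send a fixed point $P_0$ to $x$, and whose compositions with $b$ vary. Complete the parameter curve, and let $u$ be a local coordinate at $P_0$. By the rigidity lemma, the induced map to $B$ is undefined at some point $u=\pi=0$, where $\pi$ is a local parameter. Some exceptional curve over this point has nonconstant image in $B$ passing through $b(x)$.

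After a base change in $\pi$ and a translation of $u$, this curve is defined by a monomial valuation in $u$ and $\pi$. After extracting a root of $u$, it is the exceptional curve $S\cong\PP^1$ of the blow-up $\Sigma$ of the origin. Now extract $M$th roots of both variables, where $M$ is divisible by the orders of all stabilizers. By Abhyankar's lemma, near $S$ the family lifts to a map to $\cX_0$ defined outside finitely many points of $\Sigma$.

Choose a frame at the generic point of $S$, and multiply it by a generic constant matrix. We get a dominant map $\Sigma\dashrightarrow W$ defined at the generic point of $S$. Vector bundles on a punctured germ are trivial. Hence at every point of $S$, the point of $W(\bK((t)))$ given by $S$ is, up to a change of frame, the boundary of a punctured germ. By Lemmas~\ref{lemm:graft}(1) and~\ref{lemm:W},
\begin{equation}\label{eq:near}
\text{every moving arc sufficiently close to a germ of $S$ in $W(\bK((t)))$ is good.}
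\end{equation}

Let $v$ be the valuation induced by $S$ on $\bk(W)$. It is trivial on $\bk(B)$, and $S\to B$ is nonconstant. If $v$ is trivial on $\bk(X_0)$, as happens when $d=0$, then a Frobenius pullback of $S$ is the curve we want. So assume that it is not.

\emph{Step 2: a smooth model.} Apply Proposition~\ref{prop:comb} with $Y^\circ$ disjoint from the centre of $v$. Extend $v$ to the purely inseparable extension $k_0(Y'\times\PP^{n^2})$ of $\bk(W)$. Extract it as a divisor, and let $V$ be the smooth locus of the resulting normal model. The product of $f$ with a generic line is a connecting curve on $V$, marked along the divisors $E_P\times\PP^{n^2}$. Let $V^\circ$ be the union of $Y^\circ\times\PP^{n^2}$ and the domain of $V\dashrightarrow W$. Taking $Y^\circ$ to lie over $X_0^{\mathrm{sm}}$, every arc in $V^\circ$ maps to $\cX_0$.

Replace $S$ by a Frobenius cover, and pull $V$ back to the generic point of $S$. The curve $S$ gives a rational point of this pullback, lying in the domain of the map to $W$. By spreading out and N\'eron smoothening \cite[3.1]{BLR}, we get a smooth model $\mathcal V\to\PP^1$ with $S$ as a section. Outside finitely many fibres, a neighbourhood of $S$ maps to $W$. In each of these fibres, blow up the point of $S$ many times and keep the smooth locus. Then every nearby section is so close to $S$ there that \eqref{eq:near} applies.

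\emph{Step 3: moving the section.} At $k$ generic points of $S$ attach vertical teeth $T_j$ given by Lemma~\ref{lemm:anypoint}. Put $\epsilon_j=-K_V\cdot T_j-\sum(c-1)$, the sum being over the multiplicities of the marks of $T_j$. As a stable map with these contact conditions, the comb deforms in dimension at least $\sum\epsilon_j-O(1)$. The teeth are regular at their nodes, so the deformations keeping all nodes have dimension at most $\sum(\epsilon_j-1)+O(1)$. The implied constants do not depend on $k$.

For large $k$, some deformation therefore smooths a node. Its horizontal component is a section $S'$, and $S'$ is moving because the teeth are. Its arcs in the exceptional fibres of Step 2 are good by \eqref{eq:near}. Its arcs at the marks are good by Lemma~\ref{lemm:persist}. All its other arcs map to $\cX_0$, so they are good by Lemma~\ref{lemm:W}.
\end{proof}

Thus $k_0=\bk$, and $\nu\colon Y\to X$ is finite and purely inseparable.

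\begin{prop}
We have $Y=X$.
\end{prop}

\begin{proof}
A high power of the Frobenius trace on $Y$ factors through $\Tr_\nu$. So $\sigma=\kappa^j\eta$ is independent of $j\gg0$ and of the choice of $\eta$ with $\Tr_\nu\eta=\omega$, and $\kappa\sigma=\sigma\neq0$. Let $E$ be a prime divisor on any normal model of $Y$. The Frobenius trace of forms satisfies $\ord_E(\Tr\xi)+1\geq(\ord_E\xi+1)/q$, whence
\begin{equation}\label{eq:sigma}
\ord_E\sigma+1\geq\frac{\ord_EG}{q-1}.
\end{equation}
If $\ord_EG=0$, then $\ord_E\sigma\geq0$ by Lemma~\ref{lemm:trace}. In particular $\Delta=\dv\sigma-\nu^*R$ is an effective divisor on $Y$, linearly equivalent to $K_{Y/X}$. By Theorem~\ref{theo:JLR} it suffices to show that $\Delta=0$.

Suppose not. Lemma~\ref{lemm:anypoint} gives a moving curve through a general point of $\Delta$. Its arcs are good: those at the marks by Lemma~\ref{lemm:persist}, and the others because they lie over $U$. So there is an admissible quasi-map $A$ which meets $\Delta$ in $Y^{\mathrm{sm}}\cap\nu^{-1}(U)$, at a point that is not a base point. Apply Proposition~\ref{prop:comb} to $A$, with $Y^\circ$ disjoint from $\Delta$. Then $\hat f$ also meets $\Delta$ in this way, say at $P_1$.

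Let $b_P$ be the order of $P$ as a base point of $\hat f$. For each $P\in\mathcal S$, \eqref{eq:num} and \eqref{eq:sigma} give
\[
\ord_Pf^*\sigma+(n+1)b_P+c_P-1\geq r_P ,
\]
where $\sigma$ is viewed on $Y'$. Indeed, if $\Theta_z(\hat f)$ vanishes at $P$, the left side plus one is at least $\ord_PG(\hat f)/(q-1)>r_P$. Otherwise $r_P=0$ and $c_P\geq1$. At $P_1$ we have $r_{P_1}=\ord_{P_1}f^*R$, so the inequality is strict there. Summing gives
\[
K_{Y'}\cdot f+(n+1)N+\sum(c_P-1)>\sum r_P ,
\]
contrary to Proposition~\ref{prop:comb}(2).
\end{proof}

\begin{prop}\label{prop:clean}
The curve $f$ of Proposition~\ref{prop:comb} lies in $U$. Hence $U$ contains a connecting curve without marks.
\end{prop}

\begin{proof}
For $P\in\mathcal S$ put $\iota_P=(n+1)b_P+r'_P+c_P-1$. Proposition~\ref{prop:comb}(2) says that $\sum\iota_P=\sum r_P$. If $e=\ord_P\Theta_z(\hat f)$ is zero, then $\iota_P\geq0=r_P$.

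Suppose $e>0$. Multiply the arc of $\hat f$ at $P$ by a generic unit, translate $P$ generically, and let $\xi\in Z_{e,r_P}$ be the associated point. Equality holds in \eqref{eq:upper}, so $P$ and the jet of $y$ modulo $(t-P)^{b_P+2m}$ have transcendence degree $1+2m(n+1)-c_P-r'_P$. Given $\xi$, they depend on at most $(n+1)(b_P+2m-4e)$ parameters. Thus
\[
\trdeg\bk(\xi)\geq4(n+1)e-\iota_P .
\]
By Lemma~\ref{lemm:model}(1) we get $\iota_P\geq r_P$, with equality only if $\xi$ is a generic point of $Z_{e,r_P}$. Since the sums agree, every such $\xi$ is clean.
\end{proof}

\section{Existence of very free Campana curves}\label{sec:free}

\begin{proof}[Proof of Theorem~\ref{theo:variety}]
All curves in this proof are unmarked moving rational curves in $U$. The curve of Proposition~\ref{prop:clean} joins two generic points, so only finitely many prime divisors are disjoint from it. Using Lemma~\ref{lemm:anypoint} and Corollary~\ref{coro:glue}, attach a curve meeting each of them and smooth. We obtain a connecting curve whose class $\beta$ satisfies the hypothesis of Lemma~\ref{lemm:slope}.

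\emph{Step 1: an optimal splitting type.} For a curve $f$ of class $|f|\beta$ with $|f|$ a positive integer, let $P_i(f)$ be the largest degree of a rank $i$ subbundle of $f^*\Omega_U$. By semicontinuity, a smoothing $\Phi$ of a handle $H$ with one tooth $A$ satisfies $P_i(\Phi)\leq P_i(H)+P_i(A)$.

Let $\lambda$ be the infimum of $\sum_iP_i(f)/|f|$. Choose a minimizing sequence along which each $P_i(f)/|f|$ converges, say to $p_i$. It is enough to prove that $p_1<0$. If the slopes $p_i-p_{i-1}$ are all equal, then $p_1=K_X\cdot\beta/n<0$. Otherwise let $s$ be the first index with $\delta=2p_s-p_{s-1}-p_{s+1}>0$, so that $p_s=sp_1$. Write $\mathrm{gap}=2P_s-P_{s-1}-P_{s+1}$. This is the difference of the two largest degrees in the splitting of $f^*\Omega^s_U$. When it is positive, let $S_f\subset f^*\Omega^s_U$ be the top line bundle.

Fix $0<\eta<\delta/10$. Choose $A$ in the sequence, with $N=|A|$, such that
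\[
\sum_iP_i(A)\leq(\lambda+\eta)N,\qquad|P_i(A)-p_iN|\leq\eta N .
\]
Put $g=\lfloor2\eta N\rfloor$; then $\mathrm{gap}(A)>2g$. Choose $\ell\geq2g+2$ with $H^1(A^*T_U(\ell-2))=0$, and let $\mathsf J$ be the space of jets of $U$ modulo $t^\ell$.

\emph{Step 2: a sequence of handles.} We define curves $H_j$, each generic in a component of $\Mor(\PP^1,U)$ and regular along $2\ell[\infty]$. By symmetry such a curve is regular along $2\ell[0]$, and its jets at $0$ and $\infty$ are generic. Lemma~\ref{lemm:flat} provides $H_0$.

Given $H_j$, consider all smoothings of $H_j$ with a conjugate of $A$ attached at $0$, and choose one, $\Phi_j$, which minimizes $P_s$. Let $H_{j+1}$ be generic in a component containing $\Phi_j$. It is regular along $2\ell[\infty]$ because $\Phi_j$ is.

The numbers $P_i(H_0)+jP_i(A)-P_i(H_j)$ are nonnegative. By the definition of $\lambda$, their sum over $i$ is at most $j\eta N+O(1)$. It follows that $\mathrm{gap}(H_j)\to\infty$ and that
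\begin{equation}\label{eq:lower}
P_s(H_j)\geq jN(p_s-2\eta)-O(1).
\end{equation}
It also follows that there is an infinite set $I$ of indices $j$ for which $\mathrm{gap}(H_j)>g$ and every such smoothing $\Phi$ satisfies $P_s(\Phi)\geq P_s(H_j)+P_s(A)-g$.

\emph{Step 3: the line $S_H(0)$ depends only on a jet.} Let $H$ and $H'$ be conjugates of curves $H_j$ with indices in $I$, having the same image in $\mathsf J$ at $0$. Let $\Phi$ be a smoothing of $H\cup A$ on a comb surface $\cC$, and let $E$ be the exceptional Cartier divisor of $\cC$. Lemma~\ref{lemm:graft}(2) with $Z=(\ell-1)E$ gives a smoothing $\Phi'$ of $H'\cup A$ which agrees with $\Phi$ on $Z$.

Twist $\Phi^*\Omega_U^s$ by the line bundle of degree $g-P_s(H)$ on the handle and $-P_s(A)$ on the tooth, and call the result $\mathcal E$. Since the index lies in $I$, the bundle $\mathcal E$ has a section $\xi$ that is nonzero on the special fibre. The only nonnegative summands of $\mathcal E$ are $\cO(g)$ on the handle and $\cO_{\PP^1}$ on the tooth. So $\xi$ is nonzero on the handle, lies in the direction of $S_H$ there, and vanishes to order at most $g$ at the node. Define $\xi'$ from $\Phi'$ in the same way.

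On $(2g+1)E$ the two bundles coincide. All summands of $\wedge^2\mathcal E$ on the tooth have degree less than $-2g$, and $\cO_\cC(-E)$ has degree $1$ there. Hence $\wedge^2\mathcal E$ has no sections on $(2g+1)E$. So $\xi\wedge\xi'$ vanishes to order $2g+1$ at the node of the handle. Comparing leading coefficients gives $S_H(0)=S_{H'}(0)$.

This line is therefore defined over the perfect closure of $\bk(\mathsf J)$, independently of $j\in I$. Since $\mathsf J\to U$ is a bundle of affine spaces, there are a line bundle $L$ on $U$ and a map
\[
\psi\colon L\to\mathrm{Fr}^{e*}\Omega_U^s\quad\text{on }\mathsf J,
\]
vanishing only in codimension at least two, whose image along the jets of $H_j$ lies in $S_{H_j}^{p^e}$ for $j\in I$. The functions on $\mathsf J$ are filtered by products of symmetric powers of $\Omega_U$. So Lemma~\ref{lemm:slope} gives $L\cdot\beta\leq p^es\mu$.

\emph{Step 4: the degree of $S_{H_j}$.} Evaluate $\psi$ on the jets of $H_j$ taken in the coordinate $t$. The resulting map is regular on $\mathbb A^1$; let $z_j$ be its number of zeros there. Its order at $\infty$ does not depend on $j$, because the jet of $H_j$ at $\infty$ is generic. We claim that $z_{j+1}\leq z_j$.

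Call a point $P$ of a curve \emph{irregular} if the curve is not regular along $\ell[P]$. This is a closed condition, and neither $0$ nor $\infty$ is irregular for $H_j$. At the other points the map from pairs (curve, point) to $\mathsf J$ is equidimensional. As $H_{j+1}$ is generic in its component, all its zeros lie at irregular points.

These points specialize to irregular points of $\Phi_j$. A point $P$ of $\Phi_j$ which specializes to the tooth is not irregular, by Lemma~\ref{lemm:graft}(2) with $Z=\ell E+\ell\{t=P\}$. Neither is a point which specializes to a point of $H_j$ that is not irregular, because the tooth is regular at the node. So the zeros specialize into $\mathbb A^1\setminus\{0\}$ on the handle, and the claim follows by semicontinuity.

For $j\in I$ we obtain
\[
p^eP_s(H_j)\leq jN(L\cdot\beta)+O(1).
\]
Together with \eqref{eq:lower} this gives $p_s\leq s\mu+2\eta$. Letting $\eta\to0$, we get $p_1\leq\mu<0$. So $U$ has a very free rational curve over $\bK$, and hence over $\bk$.
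\end{proof}

\begin{proof}[Proofs of Theorems~\ref{theo:main} and~\ref{theo:rc}]
Let $\widetilde D$ be the reduced preimage of $D$ in $\cX$. Let $P$ be the coarse space of $\mathcal P=\PP_\cX(\cO_\cX\oplus\cO_\cX(\widetilde D))$; this is a compactified Seifert bundle as in \cite[Section 3]{LT}. The stabilizers of $\mathcal P$ are trivial in codimension one. Thus $P$ is a projective variety with tame quotient singularities, and it agrees with $\mathcal P$ outside codimension two.

Choose an effective divisor $\Gamma\supset D$ with $X\setminus\Gamma$ smooth and affine. By assumption, for some power $q$ of $p$ there is a section of $(1-q)K_\cX$ of trace $1$ which vanishes on $\Gamma$. Multiply it by $(x_0x_1)^{q-1}$, where $x_0$ and $x_1$ define the two distinguished sections of $\mathcal P$. We get a splitting of $P$ along the preimage of $\Gamma$, whose complement $(X\setminus\Gamma)\times\PP^1$ is globally $F$-regular. By \cite[Theorem 3.9]{SS}, $P$ is globally $F$-regular.

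Apply Theorem~\ref{theo:variety} to the superior cover of $P$. General very free rational curves on it avoid any given set of codimension two and pass through two general points. Their images in $\cX$ are divisible Campana curves, which proves Theorem~\ref{theo:rc}.

Now assume condition (1) of Theorem~\ref{theo:main}. Positive powers of $\Omega_{\PP^1}$ have no sections, so every section of $\Omega_{\mathcal P}^{\otimes j}$ comes from $\cX$. Hence $P$ is superior and has a very free rational curve in its smooth locus. Since $\mathcal P\to\cX$ is smooth, its image in $\cX$ is very free. A general deformation $s$ avoids codimension two and is transversal to $\widetilde D$. So $s$ is a Campana curve with contact orders exactly $m_i$, and $N_{\widetilde s}=s^*T_\cX$ is ample. Compose $s$ with a map $C\to\PP^1$ of degree at least $2g(C)+r$ which is \'etale over the contact points. This proves (3).

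Clearly (3) implies (2). Finally, a relatively very free Campana curve deforms, keeping its contact orders, so as to cover $X$. The Campana inequalities show that a section of $\Omega_\cX^{\otimes j}$ restricts to a section of $(N_{\widetilde s}^\vee)^{\otimes j}$. This restriction is zero because $N_{\widetilde s}$ is ample. Thus (2) implies (1).
\end{proof}

\end{document}
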